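\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\av}{\operatorname*{avg}}
\newcommand{\ddbar}{\frac{\sqrt{-1}}{2}\partial\overline{\partial}}
\newenvironment{proof1}{\noindent\textbf{Proof.} }{\hfill Q.E.D.\medskip}

\begin{document}

\title[THE CALABI FLOW]{A SCALE INVARIANT CURVATURE ESTIMATE FOR THE CALABI FLOW}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We show that along the Calabi flow on any compact K\"ahler manifold the full curvature is bounded by the exponential of a scale invariant time integral of the Ricci and scalar curvatures. At a singular time $T$ the Ricci curvature blows up at least like $(T-t)^{-1/2}$, with a constant depending only on the dimension. No non-collapsing is assumed.

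\bigskip

\section{Introduction}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$. To find a metric of constant scalar curvature (cscK) in the class of a K\"ahler metric $\omega=\frac{\sqrt{-1}}{2}g_{i\bar j}dz^i\wedge d\bar z^j$, Calabi \cite{Ca} proposed to solve
$$\frac{\partial\varphi}{\partial t}=R(\omega_\varphi)-\mu,\qquad \omega_\varphi=\omega+\ddbar\varphi>0,\qquad \varphi(0)=0,$$
where $R$ is the scalar curvature and $\mu$ is its average. This flow exists for all time if $n=1$ \cite{Chr} and, by recent work of Chen, Li, Wang and Zheng \cite{CLWZ}, if $n=2$. It can become singular in finite time on $\mathbb{CP}^{10}$ \cite{OAI}, and according to \cite{CLWZ} Kitamura has reported examples on $\mathbb{CP}^7$. One would therefore like to know exactly what has to be controlled for the flow to continue.

Chen and He \cite{CH} proved that a bound on the Ricci curvature is enough. Tosatti and Weinkove \cite{TW} used a compactness lemma for metrics of bounded Ricci curvature to obtain convergence from small initial energy. Chen and Cheng \cite{ChCh} later reduced the extension criterion to a bound on $R$, and Li, Zhang and Zheng \cite{LZZ} to an $L^p$ bound on $R$ with $p>n$; see also \cite{LZ}. All of these conditions are subcritical for the scaling $(\omega,t)\mapsto(\lambda\omega,\lambda^2t)$, under which curvature behaves like $(T-t)^{-1/2}$.

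Scale invariant criteria were found by Li, Wang and Zheng \cite[Theorem 1.5]{LWZ}, but they involve the full curvature tensor or two derivatives of $R$. Writing $\|\cdot\|$ for the supremum norm on $M$, they showed that at a singular time
$$\limsup_{t\to T}\,(T-t)\|\nabla\overline\nabla R\|\ge c_n,\qquad
\limsup_{t\to T}\,(T-t)\|R\|^{\alpha}\|\Rm\|^{2-\alpha}\ge c_{n,\alpha}$$
for $0<\alpha<1$. In particular $R$ cannot be $o((T-t)^{-1/2})$ if $\|\Rm\|=O((T-t)^{-1/2})$.

In this paper we prove a scale invariant estimate which involves only the Ricci curvature. Let $\|\Ric\|$ be the least $K$ with $-K\omega_\varphi\le\Ric(\omega_\varphi)\le K\omega_\varphi$. Put $B=\max(1,\|\Rm(\omega)\|)$ and
$$\kappa(t)=\max\Big(B,\ \max_{0\le s\le t}\|\Ric(s)\|\Big),\qquad
A(t)=\int_0^t\kappa(s)\,\|R(s)-\mu\|\,ds .$$

\begin{thm}\label{main1}
Let $\varphi$ be a smooth solution of the Calabi flow on $[0,T)$, where $T\le\infty$. Then
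$$\|\Rm(t)\|\le C\,e^{C_1A(t)}\qquad\text{for } 0\le t<T,$$
where $C_1$ depends only on $n$, and $C$ only on the initial metric.
\end{thm}

This has the form of the Beale--Kato--Majda estimate \cite{BKM}, and it has consequences at both finite and infinite time.

\begin{cor}\label{cor1}
Let $[0,T)$ be the maximal interval of existence.
\begin{enumerate}
\item[(i)] If $T<\infty$, then $A(t)\ge c_n\log\frac{1}{T-t}-C$ with $c_n>0$. In particular, if for some $a,b,\alpha>0$ we have
$$\|\Ric\|\le a(T-t)^{-\alpha},\qquad \|R-\mu\|\le b(T-t)^{\alpha-1}$$
near $T$, then $ab\ge c_n$.
\item[(ii)] The function $A$ is bounded on $[0,T)$ if and only if $T=\infty$ and the flow converges in $C^\infty$ to a cscK metric.
\end{enumerate}
\end{cor}

The existence of a cscK metric is not assumed in (ii). An upper bound on $R$ and a lower bound on $\Ric$ together bound $\|\Ric\|$. So by (i), $R$ cannot be $o((T-t)^{-1/2})$ at a singular time if merely $\Ric\ge-C(T-t)^{-1/2}\omega_\varphi$.

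The function $\kappa$ records the largest Ricci curvature seen so far. Our second result needs no such running maximum.

\begin{thm}\label{main2}
There is $\ve_n>0$ such that if the Calabi flow has maximal existence time $T<\infty$, then
$$\limsup_{\delta\to0}\int_{T-2\delta}^{T-\delta}\|\Ric(t)\|^2\,dt\ge\ve_n .$$
In particular
$$\int_0^T\|\Ric\|^2dt=\infty\qquad\text{and}\qquad\limsup_{t\to T}\,(T-t)\|\Ric\|^2\ge\ve_n .$$
\end{thm}

The rate $(T-t)^{-1/2}$ is that of the scalar curvature at the singular point in \cite{OAI}.

For the Ricci flow, results of this type are due to Wang \cite{W}; see also \cite{KMW}. There the Ricci tensor is the velocity of the metric, and Perelman's non-collapsing theorem is available. Here the velocity is $\nabla\overline\nabla R$, and our hypotheses control only the motion of the potential. Blowing up where $\Ric$ is small compared to $\Rm$ leads at best to a Ricci-flat limit. This limit may be collapsed, and it need not be flat even if it is $\mathbb C^n$ with Euclidean volume growth \cite{Li}. Our argument instead follows a measure of non-flatness backwards in time through a chain of metrics.

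We should say what is not proved. We do not decide whether singularities occur for $3\le n\le6$, which is the question left open in \cite{CLWZ}. Nor do we know whether $\Ric$ can be replaced by $R$ in Theorem \ref{main2}. Our results therefore complement the criteria of \cite{ChCh} and \cite{LZZ}, and do not contain them.

In section 2 we prove a scale invariant compactness result for chains of K\"ahler metrics, which does not involve the flow. In section 3 we combine it with the smoothing estimates for the flow to prove the theorems. Unless we say otherwise, $C$ and $c$ are positive constants depending only on $n$, and may change from line to line.

\section{Compactness results}

We write $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, and normalize $|\Rm|$ so that it bounds the bisectional curvature. Thus $\|\Ric\|\le n\|\Rm\|$ and $|R|,|\mu|\le n\|\Ric\|$.

We use four standard facts about a compact K\"ahler manifold with $\|\Ric\|\le 4r^{-2}$. None of them requires a lower bound on volume. The first is Bishop--Gromov comparison, the next two are in \cite{CC}, and the last is the weak Harnack inequality \cite{SC}.
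\begin{enumerate}
\item[(a)] $\Vol\,B(x,2\rho)\le C\,\Vol\,B(x,\rho)$ for $\rho\le4r$.
\item[(b)] There is a cutoff $\chi\ge0$, equal to $1$ on $B(x,2r)$ and supported in $B(x,4r)$, with $\chi\le1$ and $|\Delta\chi|\le Cr^{-2}$.
\item[(c)] If $h\ge0$, the integral of $h$ along a minimal geodesic from $p$ to $q$, averaged over $p,q\in B(x,r)$, is at most $Cr\av_{B(x,2r)}h$.
\item[(d)] If $w\ge0$ and $\Delta w\le ar^{-2}$ on $B(x,2r)$, with $a\ge0$, then $\av_{B(x,r)}w\le C(w(x)+a)$.
\end{enumerate}

For a K\"ahler potential $\varphi$ set $F=\log(\omega_\varphi^n/\omega^n)$ and
$$s(\varphi)=1+\|F\|+B\|\varphi\|+\log^+\max_M\big(e^{-B\varphi}\tr_{\omega_\varphi}\omega\big).$$
Then $e^{-s(\varphi)}\omega\le\omega_\varphi\le e^{ns(\varphi)}\omega$.

Our first lemma compares two metrics whose potentials are close at the scale of the Ricci bound. Primes refer to $\eta'$.

\begin{lem}\label{lem1}
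Let $K\ge B$, and let $\eta=\omega_\varphi$ and $\eta'=\omega_{\varphi'}$ satisfy
\begin{equation}\label{pair}
\|\Ric(\eta)\|\le K,\qquad \|\Ric(\eta')\|\le K,\qquad \|\varphi'-\varphi\|\le 1/K .
\end{equation}
Then $|F'-F|\le C$ and $|s(\varphi')-s(\varphi)|\le C$. Moreover, with $r=K^{-1/2}$,
\begin{equation}\label{avtr}
\av_{B'(y,2r)}\tr_{\eta'}\eta\le C\qquad\text{for all }y\in M .
\end{equation}
\end{lem}

\begin{proof1}
Put $v=\varphi'-\varphi$, so that $\Delta'v=n-\tr_{\eta'}\eta$. The first step adapts the minimum principle used in \cite[Lemma 2]{TW}. We have
$$\Delta'(F'-F+2Kv)=-R'+\tr_{\eta'}\Ric(\eta)+2K\Delta'v\le 3nK-K\tr_{\eta'}\eta .$$
At a minimum of $F'-F+2Kv$ we get $\tr_{\eta'}\eta\le3n$, and hence $\eta^n\le3^n\eta'^n$. So $F'-F\ge-n\log3-4$ everywhere. By symmetry $|F'-F|\le C$.

The Chern--Lu inequality \cite{Y} gives $\Delta'\log\tr_{\eta'}\omega\ge-K-B\tr_{\eta'}\omega$, so
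$$\Delta'\big(\log\tr_{\eta'}\omega-B\varphi'-Kv\big)\ge K(\tr_{\eta'}\eta-2n-1).$$
At a maximum of the function in brackets,
$$\tr_{\eta'}\omega\le\tr_{\eta'}\eta\cdot\tr_\eta\omega\le(2n+1)\tr_\eta\omega .$$
Since $B|v|\le K|v|\le1$, this gives $s(\varphi')\le s(\varphi)+C$. The reverse inequality follows by symmetry.

Finally, with the cutoff from (b),
$$\int_M\chi\,(\tr_{\eta'}\eta)\,\eta'^n=\int_M(n\chi-v\Delta'\chi)\,\eta'^n\le C\,\Vol'B'(y,4r),$$
and \eqref{avtr} follows from (a).
\end{proof1}

We now introduce our measure of non-flatness. There is $r_0>0$, depending on $\omega$, such that for each $x_0\in M$ the closed $\omega$-ball $U$ of radius $2r_0$ about $x_0$ lies in a holomorphic chart $z$ in which $\omega$ is within a factor $2$ of the Euclidean metric. Fix $x_0$ and this chart.

Let $\eta$ be a K\"ahler metric, with coefficients $g_{i\bar j}$ and distance function $d$. On $U$ consider the functions
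$$f=\log\det g,\qquad u_\xi=\log|\xi|^2_\eta ,$$
where $\xi=\sum\xi_idz^i\ne0$ has constant coefficients. If $\|\Ric(\eta)\|\le K$, then $\Delta f=-R\ge-nK$, and the Bochner formula gives $\Delta u_\xi\ge-K$.

For any one $u$ of these functions, and for $\beta>0$, put
$$u^\beta(x)=\max_{y\in U}\big(u(y)-\beta d(x,y)\big).$$
Then $N_\beta(\xi)=\exp\big(\tfrac12u_\xi^\beta(x)\big)$ is a norm on $\mathbb C^n$. Define the \emph{distortion}
$$D_\beta(\eta,x)=f^\beta(x)-\log\frac{\Vol\{\xi:N_\beta(\xi)\le1\}}{\Vol\{\xi:\sum|\xi_i|^2\le1\}} .$$
Both terms are nonincreasing in $\beta$. For the Hermitian norm of $\eta$ at a point $p$, the volume ratio above equals $e^{f(p)}$. Hence $D_\beta\ge0$ for $x\in U$, and $D_\beta=0$ if $g$ is constant. One should think of $D_\beta$ as the failure of $g$ to be constant at distance $1/\beta$ from $x$.

We will use $D_\beta$ under the assumptions
\begin{equation}\label{loc}
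e^{-\sigma}\omega\le\eta\le e^\sigma\omega,\qquad \beta\ge e^\sigma,\qquad x\in B_\omega(x_0,r_0),\qquad\sigma\ge\sigma_0 .
\end{equation}
Here $\sigma_0$ depends on $\omega$, and is so large that the closed $\eta$-ball of radius $10n(\sigma+1)/\beta$ about $x$ lies in the interior of $U$. Under \eqref{loc}, each of $f,u_\xi$ oscillates by at most $2n(\sigma+1)$ on $U$, and
\begin{equation}\label{trivial}
D_\beta(\eta,x)\le2n(\sigma+1).
\end{equation}

We also need a remark about two norms $N\ge N'$ on $\mathbb C^n$. For small $\delta>0$,
\begin{equation}\label{convex}
\Vol\{N'\le1\}\le e^\delta\,\Vol\{N\le1\}\quad\Longrightarrow\quad N\le(1+C\delta^{1/2n})N'.
\end{equation}
Indeed, suppose $N'(\xi)=1$ and $N(\xi)=\lambda>1$, and put $t=(\lambda-1)/(\lambda+1)$. The set $(1-t)\xi+t\{N\le1\}$ lies in $\{N'\le1\}\cap\{N\ge1\}$. So $t^{2n}\le e^\delta-1$.

The next lemma says that, below the Ricci scale, distortion which is not small must grow by a definite amount when the scale increases. It is a quantitative form of the familiar argument for harmonic functions of linear growth \cite{CCM}.

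\begin{lem}\label{lem2}
For each $\gamma>0$ there are $\delta>0$ and $\Lambda\ge2$, depending only on $n$ and $\gamma$, with the following property. Assume \eqref{loc} and $\|\Ric(\eta)\|\le\beta^2$. If $D_{\Lambda\beta}(\eta,x)>\gamma$, then
$$D_\beta(\eta,x)\ge D_{\Lambda\beta}(\eta,x)+\delta .$$
\end{lem}

\begin{proof1}
Write $\alpha=\Lambda\beta$ and $r=1/\alpha$, and suppose that $D_\beta<D_\alpha+\delta$. We will show that $D_\alpha\le\gamma$. Each term of $D$ changes by less than $\delta$ between $\alpha$ and $\beta$. So by \eqref{convex},
$$u^\beta(x)\le u^\alpha(x)+\delta',\qquad\delta'=C\delta^{1/2n},$$
for $u=f$ and for every $u=u_\xi$.

Fix one such $u$, and let $y$ attain the maximum defining $u^\alpha(x)$. Then $u^\beta(x)\ge u^\alpha(x)+(\alpha-\beta)d(x,y)$, so $d(x,y)\le r$ once $\delta'\le1/2$. On $B(y,4r)\subset B(x,5r)$ we have $u\le u^\beta(x)+5/\Lambda$. Therefore the function
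$$w=u^\alpha(x)+\delta'+5/\Lambda-u$$
is nonnegative there. It satisfies $w(y)\le\delta'+5/\Lambda$ and $\Delta w\le n\Lambda^{-2}r^{-2}$. By (d) and (a),
\begin{equation}\label{mean}
\av_{B(x,r)}|u-u^\alpha(x)|\le C(\delta'+1/\Lambda).
\end{equation}

Let $\nu>0$ be small. Choose a $\nu$-net, with at most $(3/\nu)^{2n}$ elements, in the unit sphere of the norm $N_\alpha$. If $\delta$ and $1/\Lambda$ are small in terms of $n$ and $\nu$, then \eqref{mean} gives a single point $p\in B(x,r)$ with $|u(p)-u^\alpha(x)|\le\nu$ for $u=f$ and for every $u=u_\xi$ with $\xi$ in the net.

Since $\alpha d(x,p)\le1$, we have $|\xi|_{\eta(p)}\le e^{1/2}N_\alpha(\xi)$ for all $\xi$. Approximating by elements of the net, we obtain $|\xi|_{\eta(p)}\ge(1-3\nu)N_\alpha(\xi)$ for all $\xi$. Hence
$$D_\alpha\le\big(f(p)+\nu\big)-\big(f(p)+2n\log(1-3\nu)\big),$$
which is at most $\gamma$ if $\nu$ is small.
\end{proof1}

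Next we pass distortion from one metric to another. It is essential that the loss is additive and does not depend on $\sigma$.

\begin{lem}\label{lem3}
There is $C_2=C_2(n)\ge1$ with the following property. Let $\eta,\eta'$ and $K$ be as in Lemma \ref{lem1}. Let $\beta\le\sqrt K$, and assume \eqref{loc} for $\eta'$, $\beta$ and $x$. Then there is $\tilde x\in B'(x,K^{-1/2})$ such that
$$D_{\beta/C_2}(\eta,\tilde x)\ge D_\beta(\eta',x)-C .$$
\end{lem}

\begin{proof1}
Put $r=K^{-1/2}$. The $\eta$-length of a curve is at most the integral of $(\tr_{\eta'}\eta)^{1/2}$ with respect to $\eta'$-arclength. So by (c) and \eqref{avtr}, for each $y\in M$ we can choose $\pi(y)\in B'(y,r)$ with
\begin{equation}\label{pi}
\av_{q\in B'(y,r)}d(\pi(y),q)\le Cr .
\end{equation}
If $d'(y_1,y_2)\le r/2$, then $B'(y_1,r/2)$ lies in both balls $B'(y_i,r)$ and has comparable volume. Averaging the triangle inequality over it gives $d(\pi(y_1),\pi(y_2))\le Cr$. Subdividing an $\eta'$-geodesic, we get
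\begin{equation}\label{dist}
d(\pi(x),\pi(y))\le C\big(d'(x,y)+r\big)\qquad\text{for all }y\in M .
\end{equation}
Set $\tilde x=\pi(x)$.

Let $u'$ be one of the functions $f',u'_\xi$, and let $u$ be the corresponding function for $\eta$. Let $y$ attain the maximum defining $(u')^\beta(x)$. Then $\beta d'(x,y)\le2n(\sigma+1)$, so $B'(y,2r)\subset U$. On this ball, maximality gives $u'\le u'(y)+2\beta r\le u'(y)+2$. Applying (d) to $u'(y)+2-u'$, we find
$$\av_{B'(y,r)}\big(u'(y)+2-u'\big)\le C .$$
Together with \eqref{avtr} and \eqref{pi}, this yields a point $p\in B'(y,r)$ at which
$$u'(p)\ge u'(y)-C,\qquad \tr_{\eta'}\eta\,(p)\le C,\qquad d(\pi(y),p)\le Cr .$$

We have $|\xi|^2_{\eta'}\le(\tr_{\eta'}\eta)|\xi|_\eta^2$, and $|f'-f|\le C$ by Lemma \ref{lem1}. So in either case $u(p)\ge u'(y)-C$. By \eqref{dist}, $d(\tilde x,p)\le C_2(d'(x,y)+r)$ for a suitable $C_2$. Therefore
$$u^{\beta/C_2}(\tilde x)\ge u'(y)-C-\beta d'(x,y)-\beta r\ge(u')^\beta(x)-C .$$
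This holds for $f$ and for all $u_\xi$ with the same point $\tilde x$, which proves the lemma.
\end{proof1}

We can now state the main result of this section. Fix constants $a_0,a_1,\dots$. In section 3 they will depend only on $n$, and here we allow $C$ and $c$ to depend on them.

\begin{lem}\label{lem4}
There are $\theta>0$, depending only on $n$ and the $a_k$, and $Q_0$, depending also on $\omega$, with the following property. Let $Q\ge Q_0$, let $\omega_j=\omega_{\varphi_j}$ for $0\le j\le N$ be K\"ahler metrics, and let $K_0\ge K_1\ge\dots\ge K_N\ge B$. Suppose that:
\begin{enumerate}
\item[(i)] $\|\Ric(\omega_j)\|\le K_j$ for all $j$, and $\|\varphi_j-\varphi_{j+1}\|\le1/K_j$ for $j<N$;
\item[(ii)] $j+1\le\theta\log(Q/K_j)$ for all $j$;
\item[(iii)] $K_N\le\sqrt Q$ and $s(\varphi_N)\le\theta\log Q$;
\item[(iv)] $\|\nabla^k\Rm(\omega_0)\|\le a_kQ^{1+k/2}$ for all $k\ge0$.
\end{enumerate}
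Then $\|\Rm(\omega_0)\|\le Q/4$.
\end{lem}

\begin{proof1}
By (ii), $N\le\theta\log Q$. By (iii) and Lemma \ref{lem1}, all the $\omega_j$ satisfy $e^{-\sigma}\omega\le\omega_j\le e^\sigma\omega$ with $\sigma=C_3\theta\log Q$, where $C_3=C_3(n)$. We take $\theta$ so small that
$$e^\sigma\le Q^{1/10},\qquad C_2^N\le Q^{1/20}.$$
We will decrease $\theta$ further below, and $Q_0$ is chosen last. Fix $x_0\in M$, and use the chart centred at $x_0$.

We first claim that there is $\gamma>0$, depending only on $n$ and the $a_k$, such that
\begin{equation}\label{flat}
D_{\gamma\sqrt Q}(\omega_0,x_0)\le\gamma\quad\Longrightarrow\quad|\Rm(\omega_0)|(x_0)\le Q/4 .
\end{equation}
Let $g$ be the matrix of $\omega_0$, and let $h=g(x_0)$. With $\beta=\gamma\sqrt Q$, the distortion is the sum of the two nonnegative terms
$$f^\beta(x_0)-f(x_0)\qquad\text{and}\qquad\log\frac{\Vol\{|\xi|_h\le1\}}{\Vol\{N_\beta\le1\}} .$$
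If each is at most $\gamma$, then by \eqref{convex} we have
$$\det g\le e^{2\gamma}\det h,\qquad g^{-1}\le(1+C\gamma^{1/2n})h^{-1}$$
on $B(x_0,Q^{-1/2})$. So on this ball $g$ lies between $(1\pm C\gamma^{1/2n})h$.

Rescale so that $Q=1$. The ball then contains a nearly Euclidean ball of radius $1/2$, so it is not collapsed. If no $\gamma$ worked, then (iv) and Cheeger--Gromov compactness would give a smooth limit which is isometric to a Euclidean ball near its base point, but has $|\Rm|\ge1/4$ there. This proves \eqref{flat}.

Fix this $\gamma$, and let $\delta,\Lambda$ be given by Lemma \ref{lem2}. Suppose for a contradiction that $D_{\gamma\sqrt Q}(\omega_0,x_0)>\gamma$. Let $J$ be the first index with $K_J\le\sqrt Q$. For $j\le J$ put
$$k_j=\max(K_j,\sqrt Q)^{1/2},\qquad \ell_j=\log(Q/k_j^2).$$
Then (ii) gives
\begin{equation}\label{count}
j+1\le2\theta\ell_j\qquad\text{for }j\le J .
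\end{equation}
Define
$$\alpha_0=\gamma\sqrt Q,\qquad\beta_j=\min(\alpha_j,k_j),\qquad\alpha_{j+1}=\beta_j/C_2 .$$
For large $Q$ we have $\alpha_j\ge\beta_j\ge C_2^{-j}Q^{1/4}\ge Q^{1/5}\ge e^\sigma$.

We construct points $x_j$ inductively, with $D_{\alpha_j}(\omega_j,x_j)>\gamma$. Each will be within $\omega$-distance $e^{\sigma/2}Q^{-1/4}\le Q^{-1/5}$ of the one before. So they all stay in $B_\omega(x_0,r_0)$, and \eqref{loc} holds throughout.

Suppose that $x_j$ has been found. If $\beta_j<\alpha_j$, then $\beta_j^2\ge K_j$, and we may apply Lemma \ref{lem2} at each of the scales $\alpha_j/\Lambda,\alpha_j/\Lambda^2,\dots$ which is at least $\beta_j$. With $c_1=\delta/\log\Lambda$, this gives
\begin{equation}\label{gain}
D_{\beta_j}(\omega_j,x_j)\ge D_{\alpha_j}(\omega_j,x_j)+c_1\log(\alpha_j/\beta_j)-\delta .
\end{equation}
The same inequality is trivial if $\beta_j=\alpha_j$. If $j<J$, then $\beta_j\le\sqrt{K_j}$ and $K_j>\sqrt Q$. Lemma \ref{lem3}, with $\eta'=\omega_j$ and $\eta=\omega_{j+1}$, then gives a point $x_{j+1}$ with
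\begin{equation}\label{loss}
D_{\alpha_{j+1}}(\omega_{j+1},x_{j+1})\ge D_{\beta_j}(\omega_j,x_j)-C .
\end{equation}

Now add up \eqref{gain} and \eqref{loss} over the steps so far, using
$$\sum_{i\le j}\log\frac{\alpha_i}{\beta_i}=\log\frac{\alpha_0}{\beta_j}-j\log C_2\ge\frac{\ell_j}{2}+\log\gamma-j\log C_2 .$$
We find that the left sides of \eqref{gain} and \eqref{loss} are both at least
$$\gamma+\frac{c_1}{2}\ell_j-C(j+1).$$
By \eqref{count} this is at least $\gamma+c_1\ell_j/4$ if $\theta$ is small. So the induction continues up to $j=J$.

There $\ell_J=\frac12\log Q$, and \eqref{trivial} gives
$$\frac{c_1}{8}\log Q\le D_{\beta_J}(\omega_J,x_J)\le2n(C_3\theta\log Q+1).$$
This is false for $\theta$ small and $Q$ large. Since $x_0$ was arbitrary, the lemma follows from \eqref{flat}.
\end{proof1}

\section{The Calabi flow}

We now prove the main theorems. Write $\omega(t)=\omega_{\varphi(t)}$ and
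$$m(t)=\max\Big(1,\ \max_{0\le s\le t}\|\Rm(s)\|\Big),$$
so that $\kappa\le nm$. If the maximal time $T$ is finite, then $m(t)\to\infty$ as $t\to T$, by \cite{CH}.

We need the smoothing estimates of Streets \cite{St}, in the form given in \cite[Section 2.2]{LWZ}. If $\|\Rm\|\le Q$ on $[t-Q^{-2},t]$, then at time $t$
\begin{equation}\label{smooth}
\|\nabla^k\Rm\|\le a_kQ^{1+k/2},\qquad\Big\|\frac{\partial}{\partial t}|\Rm|\Big\|\le CQ^3,
\end{equation}
where $a_k$ depends only on $k$ and $n$. We use Lemma \ref{lem4} with these $a_k$, so that $\theta$ depends only on $n$.

We also need to know that the curvature cannot double unless the potential moves. Interpolation arguments of this kind appear in \cite{LWZ}.

\begin{lem}\label{lem5}
There is $\ve_0=\ve_0(n)>0$ with the following property. Suppose that $\|\Rm\|\le Q$ on $[t_0-Q^{-2},t_0]$, that $\|\Rm\|\le2Q$ on $[t_0,t_1]$, and that $\|\Rm(t_1)\|=2Q$. Then
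$$\int_{t_0}^{t_1}\|R-\mu\|\,dt\ge\ve_0/Q .$$
\end{lem}

\begin{proof1}
Rescale so that $Q=1$, and suppose that the integral is less than $\ve_0$. By \eqref{smooth}, all derivatives of the curvature are bounded on $[t_0,t_1]$. By \cite[Proposition 1.2]{TY}, each point of $M$ is the image of the origin under a local biholomorphism from a Euclidean ball of definite size, on which the pullback of $\omega(t_0)$ is uniformly equivalent to the Euclidean metric.

Let $[t_0,t_2]\subset[t_0,t_1]$ be the maximal interval on which
$$\tfrac12\omega(t_0)\le\omega(t)\le2\omega(t_0)\qquad\text{on }M.$$
For $t$ in this interval, the coordinate functions are harmonic for $\omega(t)$ and have bounded gradient. Interior estimates bound all their covariant derivatives on a smaller ball. Hence the coefficients $g_{i\bar j}(t)$ are bounded in every $C^k$ there.

The function $v=\varphi(t)-\varphi(t_0)$ satisfies $|v|\le\ve_0$ and $v_{i\bar j}=g_{i\bar j}(t)-g_{i\bar j}(t_0)$. So $v$ is bounded in every $C^k$ on a smaller ball. By interpolation, $g(t)-g(t_0)$ has $C^2$ norm at most $C\ve_0^{1/2}$ there. For small $\ve_0$ this gives $t_2=t_1$ and $\|\Rm(t_1)\|<2$, a contradiction.
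\end{proof1}

\noindent\textbf{Proof of Theorem \ref{main1}.}
We show that $m(t)<Le^{C_1A(t)}$ for all $t$. Here $C_1=C_1(n)$ will be chosen below, and $L$ is large depending on the initial metric. If not, let $t^*$ be the first time at which equality holds, and write $m(t^*)=2Q\ge L$. Then
\begin{equation}\label{first}
A(t^*)-A(t)\le\frac1{C_1}\log\frac{2Q}{m(t)}\qquad\text{for }0\le t\le t^*.
\end{equation}

Let $t_0$ be the first time at which $m=Q$. For large $L$ we have $\|\Rm(t_0)\|=Q$ and $t_0\ge Q^{-2}$, so \eqref{smooth} holds at $t_0$. By Lemma \ref{lem5} and \eqref{first},
$$\kappa(t_0)\,\frac{\ve_0}{Q}\le A(t^*)-A(t_0)\le\frac{\log2}{C_1}.$$
Thus
\begin{equation}\label{start}
Q/\kappa(t_0)\ge\ve_0C_1 .
\end{equation}

We now go back in time. Given $t_j>0$, put $K_j=\kappa(t_j)$, and let $t_{j+1}$ be the least $t\ge0$ with
$$\int_t^{t_j}\|R-\mu\|\,ds\le1/K_j .$$
After finitely many steps we reach $t_N=0$, and we put $K_N=\kappa(0)$. The potentials $\varphi_j=\varphi(t_j)$ satisfy (i) and (iv) of Lemma \ref{lem4}. They also satisfy (iii) if $L$ is large, because $K_N$ and $s(\varphi_N)$ depend only on the initial metric.

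It remains to check (ii). Fix $j\le N$. For $0\le i\le j-2$ we have $t_{i+1}>0$. So the integral defining $t_{i+1}$ equals $1/K_i$, and
$$A(t_i)-A(t_{i+1})\ge K_{i+1}/K_i .$$
Let $\lambda=e^{2/\theta}$. At each of these steps, either $K_{i+1}\le K_i/\lambda$ or $A$ changes by at least $1/\lambda$.

Put $\ell=\log(Q/K_j)$. By \eqref{start}, $\ell\ge\log(\ve_0C_1)$, and we may assume that $K_0\le Q$. There are at most $\ell/\log\lambda$ steps of the first kind. By \eqref{first} and $\kappa\le nm$, there are at most $\lambda(\ell+\log2n)/C_1$ steps of the second kind. Therefore
$$j+1\le2+\frac\theta2\,\ell+\frac{\lambda}{C_1}(\ell+\log2n)\le\theta\ell,$$
provided $C_1$ is large in terms of $n$.

Lemma \ref{lem4} now gives $\|\Rm(t_0)\|\le Q/4$, which is a contradiction. \hfill Q.E.D.

\medskip

\noindent\textbf{Proof of Corollary \ref{cor1}.}
If $T<\infty$, then by \eqref{smooth} the function $m$ is locally Lipschitz and $m'\le Cm^3$ for $t$ near $T$. Since $m\to\infty$, this gives $m(t)\ge c(T-t)^{-1/2}$ near $T$. The bound of Theorem \ref{main1} also holds for $m$, and so the first claim in (i) follows with $c_n=1/(2C_1)$. Under the hypotheses of the second claim, $\kappa\le a(T-t)^{-\alpha}$ near $T$. Hence $A(t)\le ab\log\frac1{T-t}+O(1)$, and $ab\ge c_n$.

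For (ii), suppose that $A$ is bounded. Then the curvature is bounded, so $T=\infty$ and $\kappa\le K$ for some constant $K$. Also $\|R-\mu\|$ is integrable in time, so $\varphi(t)$ converges uniformly.

Split $[0,\infty)$ into finitely many intervals, on each of which the integral of $\|R-\mu\|$ is at most $1/K$. By Lemma \ref{lem1}, $s(\varphi(t))$ is bounded, so the metrics are uniformly equivalent to $\omega$. As in the proof of Lemma \ref{lem5}, \eqref{smooth} then bounds $\varphi(t)$ in every $C^k$. The convergence is therefore smooth, and the limit has $R=\mu$.

Conversely, a flow which converges smoothly to a cscK metric does so exponentially fast, by the stability theorem of \cite{CH}. So $A$ is bounded. \hfill Q.E.D.

\medskip

\noindent\textbf{Proof of Theorem \ref{main2}.}
Let $\ve>0$ be small in terms of $n$. Suppose that for some $\delta_0\le T/2$,
$$\int_{T-2\delta}^{T-\delta}\|\Ric\|^2dt\le\ve\qquad\text{for all }\delta\le\delta_0 .$$
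Fix $\delta_1\le\delta_0/2$ with $\sqrt{\ve/\delta_1}\ge B$.

Choose $t^*$ close to $T$ with $\|\Rm(t^*)\|=m(t^*)$. Call this number $Q$; it can be taken as large as we like. By \eqref{smooth} there is $c_0=c_0(n)>0$ such that on $[t^*-c_0Q^{-2},t^*]$ we have $\|\Rm\|\ge Q/2$, and the bounds in (iv) of Lemma \ref{lem4} hold.

For $\tau\le\delta_1$, the interval $I_\tau=[t^*-2\tau,t^*-\tau]$ lies in $[T-2\delta,T-\delta]$ with $\delta=T-t^*+\tau\le\delta_0$. So $\int_{I_\tau}\|\Ric\|^2dt\le\ve$. Applying the Cauchy--Schwarz inequality on $I_\tau,I_{\tau/2},\dots$ and summing, we get
\begin{equation}\label{move}
\int_{t^*-2\tau}^{t^*}\|R-\mu\|\,dt\le8n\sqrt{\ve\tau}.
\end{equation}

Now put
$$\lambda=e^{1/\theta},\qquad\tau_j=\tfrac12c_0Q^{-2}\lambda^{2j},\qquad K_j=\sqrt{\ve/\tau_j},$$
and let $N$ be the largest index with $\tau_N\le\delta_1$. For each $j\le N$ choose $t_j\in I_{\tau_j}$ with $\|\Ric(t_j)\|\le K_j$, and set $\varphi_j=\varphi(t_j)$. We have $K_N\ge B$.

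By \eqref{move}, $\|\varphi_j-\varphi_{j+1}\|\le8n\lambda\ve/K_j$. So (i) of Lemma \ref{lem4} holds if $8n\lambda\ve\le1$. Next, $Q/K_j=\lambda^j\sqrt{c_0/(2\ve)}$. So (ii) holds if $c_0/(2\ve)\ge\lambda^2$. Both conditions on $\ve$ involve only $n$.

Finally, $\tau_N>\delta_1/\lambda^2$. So $t_N$ lies in the fixed interval $[0,T-\delta_1/\lambda^2]$, and $K_N$ and $s(\varphi_N)$ are bounded independently of $Q$. This gives (iii) for large $Q$.

Lemma \ref{lem4} yields $\|\Rm(t_0)\|\le Q/4$, whereas $\|\Rm(t_0)\|\ge Q/2$. This contradiction proves the first statement, and the other two follow from it at once. \hfill Q.E.D.

\begin{thebibliography}{99}

\bibitem{BKM} Beale, J.T., Kato, T. and Majda, A. \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984).

\bibitem{Ca} Calabi, E. \emph{Extremal K\"ahler metrics}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton, 1982.

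\bibitem{CC} Cheeger, J. and Colding, T.H. \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{CCM} Cheeger, J., Colding, T.H. and Minicozzi, W.P. \emph{Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature}, Geom. Funct. Anal. 5 (1995).

\bibitem{ChCh} Chen, X.X. and Cheng, J. \emph{On the constant scalar curvature K\"ahler metrics (I): A priori estimates}, J. Amer. Math. Soc. 34 (2021).

\bibitem{CH} Chen, X.X. and He, W. \emph{On the Calabi flow}, Amer. J. Math. 130 (2008).

\bibitem{CLWZ} Chen, X.X., Li, H., Wang, B. and Zheng, K. \emph{Long-time existence of the Calabi flow on compact K\"ahler surfaces}, arXiv:2612.22487.

\bibitem{Chr} Chru\'sciel, P.T. \emph{Semi-global existence and convergence of solutions of the Robinson--Trautman (2-dimensional Calabi) equation}, Comm. Math. Phys. 137 (1991).

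\bibitem{KMW} Kotschwar, B., Munteanu, O. and Wang, J. \emph{A local curvature estimate for the Ricci flow}, J. Funct. Anal. 271 (2016).

\bibitem{LWZ} Li, H., Wang, B. and Zheng, K. \emph{Regularity scales and convergence of the Calabi flow}, arXiv:1501.01851.

\bibitem{LZ} Li, H. and Zhang, L. \emph{Calabi flow with bounded $L^p$ scalar curvature (II)}, arXiv:2510.14302.

\bibitem{LZZ} Li, H., Zhang, L. and Zheng, K. \emph{Calabi flow with bounded $L^p$ scalar curvature}, arXiv:2312.05816.

\bibitem{Li} Li, Y. \emph{A new complete Calabi--Yau metric on $\mathbb C^3$}, Invent. Math. 217 (2019).

\bibitem{OAI} OpenAI, \emph{A finite-time singularity of Calabi flow on projective space}, preprint, September 2026, github.com/openai/math.

\bibitem{SC} Saloff-Coste, L. \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992).

\bibitem{St} Streets, J. \emph{The long time behavior of fourth order curvature flows}, Calc. Var. Partial Differential Equations 46 (2013).

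\bibitem{TY} Tian, G. and Yau, S.-T. \emph{Complete K\"ahler manifolds with zero Ricci curvature, I}, J. Amer. Math. Soc. 3 (1990).

\bibitem{TW} Tosatti, V. and Weinkove, B. \emph{The Calabi flow with small initial energy}, arXiv:math/0608154.

\bibitem{W} Wang, B. \emph{On the conditions to extend Ricci flow (II)}, Int. Math. Res. Not. (2012).

\bibitem{Y} Yau, S.-T. \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978).

\end{thebibliography}

\end{document}
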